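\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sd}{\mathsf{d}}
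\newcommand{\sk}{\mathsf{l}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\bn}{\bar{\mathsf{n}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\allowdisplaybreaks

\title{Nematic order throughout the conjectured regime of a monomer-dimer model of Heilmann and Lieb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heilmann and Lieb (1979) introduced a model of dimers on the square lattice with chemical potential $\lambda$ and an attraction $a>0$ between colinear neighbors.
It is conjectured to break rotational but not translational symmetry at low temperature whenever $\lambda+a>0$.
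He (2025) proved this for $\lambda<3a$.
We prove it for $\lambda\ge3a$, which settles the conjecture: there are exactly two periodic extremal Gibbs measures, both are translation invariant, and both have exponentially decaying correlations.
In the new regime, an oriented phase is described by a perturbed XX spin chain in a field that can be far weaker than the perturbation.
We show that, to every finite order, the evolution of this chain is a circuit with the Lee--Yang property.
This controls the partition function at one mesoscopic scale, and a doubling argument based on reflection positivity carries the estimate to infinite volume.
\end{abstract}

\section{Introduction}

The molecules of a nematic liquid crystal share a direction, while their positions remain disordered.
To derive such a phase from a microscopic model, one must prove that one symmetry is broken and that another survives.
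On the lattice, the second task is usually the harder one, and its outcome is not predictable from the ground states.
Long hard rods do form a nematic phase~\cite{DG}, whereas $2\times2$ hard squares, whose columns slide freely at close packing, order in columns~\cite{HP1}.

This paper concerns Model~I of Heilmann--Lieb~\cite{HL79}, in which dimers on $\Z^2$ have chemical potential $\lambda$ and gain an energy $a>0$ when they lie end to end.
Heilmann--Lieb proved orientational order at low temperature for $\lambda+a>0$ and conjectured the absence of translational order.
Alberici~\cite{Al} treated a variant with unequal activities for the two orientations.
Jauslin--Lieb~\cite{JL} proved nematic order in the symmetric model when the attraction is extremely strong.
The best result so far is due to He~\cite{He1}, who proved the conjecture under the additional hypothesis $\lambda<3a$; see~\cite{He2,He3} for subsequent work on the other Heilmann--Lieb models.
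Simulations at positive vacancy density support the conjecture~\cite{PCF}.

The line $\lambda=3a$ marks a real change of mechanism.
In the vertical phase, each column is packed with one of two parities.
A vacancy reverses the parity of one column at an energy cost $(\lambda+3a)/2$, and a horizontal dimer reverses the parities of two adjacent columns at a cost $3a$.
For $\lambda<3a$, vacancies randomize each column before it feels its neighbors.
For $\lambda\ge3a$, the columns are strongly coupled, and it is left open in~\cite[Section~6]{He1} whether columnar order appears.
We prove that it does not.

The proof views the vertical direction as imaginary time and the parities as spins.
Horizontal dimers then generate the XX chain, and vacancies generate a field in its easy plane.
This system satisfies the Lee--Yang theorem~\cite{As,SF}, and for such two-body systems the absence of zeros leads to decay of correlations and a spectral gap~\cite{PL,RT}.
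However, clusters of horizontal dimers add many-body terms, which are much larger than the field when $\lambda/a$ is large.
The main new step (Section~\ref{sec:1d}) shows that any small local perturbation that conserves particle number can be absorbed, to any finite order, into a circuit that still has the Lee--Yang property.
A finite order suffices because all small parameters are powers of $e^{-\beta a}$.

Several ingredients come from elsewhere.
The passage from one scale to all scales uses the doubling of two purities, introduced in the proof of the Haldane gap~\cite{OAI}; see~\cite{Gr,Ta} for extensions to nearly degenerate spectra and to uniqueness of ground states.
Control of all periodic Gibbs measures through a single torus follows ideas of Hadas--Peled~\cite{HP1,HP2}.
Our elementary gates rest on a multivariate form of the real-rootedness of the $\beta$-polynomials of a graph~\cite{LGM,LZW}.
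The idea that nearest-neighbor dynamics moves a stable polynomial into the interior of the set of stable polynomials appears in~\cite{Br}.

\paragraph{Model and main results}

A \textbf{dimer configuration} $\sigma$ is a matching of $\Z^2$, and we write $\sigma(e)=1$ if it contains the edge $e$.
Two dimers are \textbf{linked} if they are colinear and a single edge, their \textbf{link}, lies between them.
The formal Hamiltonian is
\begin{equation}
H(\sigma)=-\lambda\,\#\{\text{dimers}\}-a\,\#\{\text{linked pairs}\}.
\end{equation}
Gibbs measures at inverse temperature $\beta$ are defined by the Dobrushin--Lanford--Ruelle equations~\cite{Ge}.
A measure is \textbf{periodic} if it is invariant under a sublattice of finite index.

\begin{theorem}[Nematic order]\label{thm:main}
Fix $a>0$ and $\lambda\in\R$ with $\lambda+a>0$.
For all sufficiently large $\beta$, there is a Gibbs measure $\mu_\ver$ with the following properties.
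\begin{enumerate}
\item It is $\Z^2$-invariant and extremal.
\item As $\beta\to\infty$, $\mu_\ver(\sigma(e)=1)$ tends to $1/2$ for vertical $e$ and to $0$ for horizontal $e$.
\item The covariance of a local function with the translates of another decays exponentially.
\item If $\mu_\hor$ is the image of $\mu_\ver$ under $(x,y)\mapsto(y,x)$, then the periodic Gibbs measures are exactly the convex combinations of $\mu_\ver$ and $\mu_\hor$.
\end{enumerate}
\end{theorem}

For $\lambda<3a$, these four assertions are contained in~\cite[Theorem~1.1]{He1}.
We prove the remaining case, without using that theorem, in the following quantitative form.
As in~\cite{He1}, let $\ell_0:=e^{\frac12\beta(\lambda+3a)}$.

\begin{theorem}\label{thm:new}
Fix $\lambda\ge3a>0$ and $\epsilon\in(0,1]$.
There is $\beta_0$ such that the conclusions of Theorem~\ref{thm:main} hold for all $\beta\ge\beta_0$, together with the following bounds.
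\begin{enumerate}
\item\label{it:density} The probability $\mu_\ver(\sigma(e)=1)$ is $\frac12-O(e^{-3\beta a})$ for vertical $e$ and $O(e^{-3\beta a})$ for horizontal $e$.
\item\label{it:decay} Remove $d\ge1$ consecutive rows, or $d$ consecutive columns, of vertices from $\Z^2$.
Let $f$ and $f'$ take values in $[-1,1]$ and depend only on the edges meeting the first and the second remaining half-plane, respectively.
Then
\begin{equation}
|\Cov_{\mu_\ver}(f,f')|\le\exp\big(-d/\ell_0^{1+\epsilon}\big).
\end{equation}
\end{enumerate}
\end{theorem}

\paragraph{Organization of the paper}

Section~\ref{sec:prelim} rewrites the model as a vertex model and collects tools from reflection positivity and Lee--Yang theory.
Section~\ref{sec:1d} proves a finite-size estimate for perturbed XX chains.
Section~\ref{sec:orient} reduces an oriented phase to such a chain and transfers the estimate to the dimer model.
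Section~\ref{sec:trans} propagates it to all scales and proves Theorem~\ref{thm:new}.
Section~\ref{sec:limits} describes the limits of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

A \textbf{vacancy} is an uncovered vertex.
A \textbf{broken link} is an edge that prolongs exactly one dimer.
Up to an additive constant, $H$ assigns the energy $(\lambda+a)/2$ to each vacancy and $a/2$ to each broken link.
These therefore have weights $v$ and $t$, where
\begin{equation}
t:=e^{-\beta a/2},\qquad v:=t^p,\qquad p:=1+\lambda/a.
\end{equation}
From now on $\lambda\ge3a$, that is, $p\ge4$.
Note that $\ell_0=1/(vt^2)$.
We always take $t$ sufficiently small.
The constants $C,c>0$ may depend on $p$, $\epsilon$, and integers chosen in terms of them, but not on $t$ or on the size of the system.
We write $Z(m,n)$ and $\mu_{m,n}$ for the partition function and the Gibbs measure, with these weights, on the torus of even width $m$ and even height $n$.
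A fully packed vertical configuration has weight one, so $Z(m,n)\ge1$.

It is convenient to give each edge one of three states: $\sd$ (dimer), $\sk$ (bonded link), or $\so$ (empty).
With $u:=\sqrt{1-t^2}$, a vertex has weight
\begin{itemize}
\item $v$, if its four edges are in state $\so$;
\item $t$, if one edge is in state $\sd$ and three are in state $\so$;
\item $u$, if two opposite edges are in states $\sd$ and $\sk$ and the other two are in state $\so$;
\end{itemize}
and weight zero otherwise.
Given the dimers, a broken link contributes $t$ and a link contributes $t^2+u^2=1$.
Hence this vertex model has partition function $Z(m,n)$ and dimer marginal $\mu_{m,n}$, and we denote its law by $\mu_{m,n}$ as well.
Given the dimers, each link is bonded independently with probability $1-t^2$.
A \textbf{rod} is a maximal straight path of edges in states $\sd$ and $\sk$.
Its two end vertices have weight $t$.
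A vertex is \textbf{vertical} or \textbf{horizontal} if it is covered by a dimer of that orientation.

\subsection{Reflection positivity and doubling}

Tile the torus by blocks of $k\times l$ vertices, where $2k\mid m$ and $2l\mid n$.
A \textbf{pattern} on a block assigns states to all edges that meet the block.
Its weight is the product of the vertex weights in the block.
For a set $\cE$ of patterns, let $w(\cE)$ be the total weight.

\begin{lemma}[Chessboard estimate]\label{lem:chess}
If the $\cE_i$ are sets of patterns on distinct blocks, then $\mu_{m,n}(\bigcap_i\cE_i)\le\prod_iw(\cE_i)$.
\end{lemma}

\begin{proof}
By a union bound, we may assume that each $\cE_i$ is a single pattern.
The vertex weights are symmetric, so the model is reflection positive across the lines that bisect edges.
The chessboard estimate~\cite[Chapter~10]{FV} bounds the probability by $\prod_i\pi_i^{1/b}$, where $b$ is the number of blocks and $\pi_i$ is the probability of the configuration obtained by reflecting $\cE_i$ into every block.
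Finally, $\pi_i=w(\cE_i)^b/Z(m,n)\le w(\cE_i)^b$.
\end{proof}

Let $\phi\ge0$ be a function of the pattern on one block.
Reflect it into every block, and let $Y(m,n)$ be the partition function with these additional factors.
If $\mathbb T$ is the transfer matrix of one row of blocks, then $Y(m,n)=\tr(\mathbb T\mathbb T^{\top})^{n/2l}$.
Thus, for fixed $m$, there are $\alpha_1\ge\alpha_2\ge\dots\ge0$ with $Y(m,n)=\sum_i\alpha_i^n$ for all $n\in2l\N$.
The same holds with $m$ and $n$ exchanged.
We call a positive function with these two properties \textbf{spectral}, and set
\begin{equation}
q_Y(m,n):=\log\frac{Y(m,n)^4}{Y(2m,2n)}.
\end{equation}
The representation gives $Y(m,2n)\le\alpha_1^nY(m,n)$, that is,
\begin{equation}\label{eq:purity}
1+\sum_{i\ge2}(\alpha_i/\alpha_1)^n\le\frac{Y(m,n)^2}{Y(m,2n)}.
\end{equation}
In particular, $Y(m,2n)\le Y(m,n)^2$ and likewise $Y(2m,n)\le Y(m,n)^2$, so $q_Y\ge0$.
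The next lemma is a version of the doubling argument of~\cite{OAI}.

\begin{lemma}[Doubling]\label{lem:double}
If $Y$ is spectral and $q:=q_Y(m,n)\le1/100$, then $q_Y(2m,n)\le3q$ and $q_Y(2m,2n)\le33q^2$.
\end{lemma}

\begin{proof}
Let $q_1(m,n):=\log[Y(m,n)^2/Y(2m,n)]$ and $q_2(m,n):=\log[Y(m,n)^2/Y(m,2n)]$.
Both are non-negative, and
\begin{equation}\label{eq:qsplit}
q_Y(m,n)=2q_2(m,n)+q_1(m,2n)=2q_1(m,n)+q_2(2m,n).
\end{equation}
Let $\rho$ be the sum in~\eqref{eq:purity}.
Then $\rho\le e^{q_2(m,n)}-1$ and $e^{q_2(m,2n)}\le(1+\rho^2)^2$.
Hence $q_2(m,2n)\le3q_2(m,n)^2$ whenever $q_2(m,n)\le3/100$, and the same holds for $q_1$ when the width is doubled.
By~\eqref{eq:qsplit}, $q_2(2m,n)$ and $q_1(m,2n)$ are at most $q$, so
\[
q_Y(2m,n)=2q_2(2m,n)+q_1(2m,2n)\le2q+3q^2\le3q.
\]
By symmetry, $q_Y(m,2n)\le3q$, and therefore $q_1(m,4n)\le3q$.
It follows that $q_Y(2m,2n)=2q_2(2m,2n)+q_1(2m,4n)\le6q^2+27q^2$.
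\end{proof}

\subsection{Stable operators}

A polynomial is \textbf{stable} if it does not vanish when all its variables have positive real part.
By Hurwitz's theorem, a limit of stable polynomials is stable or zero.
On a tensor product of copies of $\C^2$, write $\ket z:=\bigotimes_x(\ket0+z_x\ket1)$, and let $\bra z$ be its transpose.
An operator $G$ is \textbf{stable} if the polynomial $\bra zG\ket{z'}$ is stable.
Tensor products of stable operators are stable.

A non-zero $2\times2$ matrix with non-negative entries is stable.
Indeed, its polynomial is $A+zB$, where each of $A$ and $B$ is zero or has argument between $0$ and $\arg z'$, and they are not both zero.

Let $\ket\pm:=(\ket0\pm\ket1)/\sqrt2$ and $D_\zeta:=\bigotimes_x(\kb++ +\zeta\kb--)$.

\begin{lemma}[Asano~\cite{As}]\label{lem:asano}
A non-zero product of stable operators is stable.
If $G$ is stable, then $\tr(D_\zeta G)^n\ne0$ for all $n\ge1$ and $|\zeta|<1$.
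\end{lemma}

\begin{proof}
The vector $\ket0+z\ket1$ is proportional to $\ket++\xi\ket-$ with $\xi=(1-z)/(1+z)$.
So stability means non-vanishing for all $\xi$-variables in the open unit disc.
Suppose that $A+B\xi+C\xi'+D\xi\xi'$ has no zeros there.
Then $A\neq0$, and setting $\xi'=\xi$ gives $|D|\le|A|$.
Hence $A+D\zeta\ne0$ for $|\zeta|<1$.
This operation contracts two tensor indices through $\kb+++\zeta\kb--$.
Repeating it proves the second claim, and shows that $G_1D_\zeta G_2$ is stable if $G_1$ and $G_2$ are.
Letting $\zeta\to1$ proves the first claim.
\end{proof}

For a finite graph $G$ with edge weights $w_e>0$, let $\cM_G(z)$ be the sum, over all matchings, of the product of $w_e$ over the matched edges and $z_x$ over the unmatched vertices.

\begin{lemma}\label{lem:cycle}
The polynomial $\cM_G$ is stable.
If $\gamma$ is a cycle of even length and $\theta\in[-2,2]$, then so is
\[
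\cM_G+\theta\Big(\prod_{e\in\gamma}\sqrt{w_e}\Big)\cM_{G-\gamma},
\]
where $G-\gamma$ is obtained by deleting the vertices of $\gamma$.
\end{lemma}

\begin{proof}
Suppose first that the only edges are those of $\gamma$.
Let $A$ be skew-Hermitian and supported on these edges, with $|A_{xy}|^2=w_{xy}$.
The two cyclic permutations along $\gamma$ contribute $-2\re\prod_\gamma A_{xy}$ to $\det(\operatorname{diag}(z)+A)$.
For a suitable choice of phases, this determinant is therefore our polynomial.
It is stable, since the matrix has positive definite Hermitian part.

Adding an edge $xy$ of weight $w$ applies $1+w\partial_x\partial_y$.
Let $f$ be stable and multi-affine.
Then $\partial_xf$ and $\partial_x\partial_yf$ are stable or zero.
If the latter is non-zero, then $f/\partial_xf$ and $\partial_xf/\partial_x\partial_yf$ have positive real part, so their product is not $-w$.
Thus stability is preserved.
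Starting from a graph without edges gives the first claim, which is the theorem of Heilmann--Lieb~\cite{HL72}.
\end{proof}

\section{One-dimensional quantum systems}\label{sec:1d}

In this section, we work on a ring $\Z/m\Z$ with a copy of $\C^2$ at each site, and we write $\tr_m$ for the trace.
A \textbf{bond} is a pair of neighboring sites.
Let $S^+:=\kb10$, $S^-:=\kb01$, $\sn:=\kb11$, $\bn:=\kb00$, and
\begin{equation}
E_x:=S_x^-S_{x+1}^+,\quad F_x:=S_x^+S_{x+1}^-,\quad E:=\sum_xE_x,\quad F:=\sum_xF_x,\quad X:=\sum_x(S^+_x+S^-_x).
\end{equation}
A \textbf{monomial} on an interval $I$ is a product $\Theta=\prod_{x\in I}\Theta_x$ with $\Theta_x\in\{S^+_x,S^-_x,\sn_x,\bn_x\}$.
Its \textbf{charge} is the number of factors $S^+$ minus the number of factors $S^-$.
It is \textbf{neutral} if its charge is zero.
An \textbf{interaction} of period $R$ is a real linear combination of sums of the form $\sum_i(\Theta\text{ shifted by }iR)$.
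We identify interactions that define the same operator on all long rings whose length is a multiple of $R$.
The main result of the section is as follows.

\begin{proposition}\label{prop:chain}
Fix a power of two $R$, integers $r\ge1$ and $N\ge r^2$, and a constant $C_0$.
There is $\eta_0>0$ with the following property.
Let $V_0,V_1,V_2$ be interactions of period $R$, built from monomials on at most $r$ sites with coefficients bounded by $C_0$.
Suppose that the monomials of $V_0$ are neutral and that those of $V_1$ have charge $\pm1$.
Let $|\eta|\le\eta_0$ and $\tau^{N/2}\le g\le\tau$, and suppose that
\begin{equation}\label{eq:K}
K:=\tau(E+F)+gX+\eta\tau^{r^2}(V_0+gV_1)+g^2\tau V_2
\end{equation}
is symmetric.
Let $L$ be the power of two with $1\le gL\tau^{1/4}<2$.
Then, uniformly in these data,
\begin{equation}
\log\frac{(\tr_Le^{LK})^4}{\tr_{2L}e^{2LK}}\longrightarrow0\qquad\text{as }\tau\to0.
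\end{equation}
\end{proposition}

The plan is to replace $e^K$ by a product of local stable operators.
Fix a power of two $M\ge\max\{R,2N+2\}$.
In the rest of the section, all interactions have period $M$.

\subsection{A graded Lie algebra}

The \textbf{flux} $\phi_b$ of a monomial across a bond $b$ of $I$ is minus the charge of the factors to the left of $b$.
Thus $E_x$ has flux $1$ and $F_x$ has flux $-1$.
The \textbf{degree} of a neutral monomial is
\begin{equation}
\deg\Theta:=\sum_{b\subset I}\max\{1,|\phi_b|\}.
\end{equation}
If the charge is $\chi=\pm1$, we mark a site $y\in I$, add $\chi$ to the flux across each bond to the right of $y$, and minimize the same sum over $y$.
In both cases, a monomial on at most $r$ sites has degree at most $r^2$.

Let $\fL_k$ be the space of interactions built from neutral monomials of degree at most $k$.
Define $\fM_k$ in the same way from monomials of charge $\pm1$.
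Let $\Sigma_1,\dots,\Sigma_{2M}$ be the sums of $S^+_x$, or of $S^-_x$, over one residue class modulo $M$.

\begin{lemma}\label{lem:graded}
We have $[\fL_k,\fL_l]\subset\fL_{k+l}$ and $[\fL_k,\fM_l]\subset\fM_{k+l}$.
For $k\le N$, we have $\fM_k=\sum_i[\fL_k,\Sigma_i]$.
\end{lemma}

\begin{proof}
Monomials on disjoint intervals commute.
If the intervals meet, the product is zero or a monomial on their union.
Fluxes add, and each bond of the union lies in one of the two intervals.
So the degree is subadditive, which gives the two inclusions.

Let $\Theta$ have charge $1$, so that the unmodified flux is $0$ before $I$ and $-1$ after $I$.
The sum defining the degree does not increase when the mark moves to the left across a bond with $\phi_b\le-1$, or to the right across a bond with $\phi_b\ge0$.
Hence the minimum is attained at a site $y$ with $\Theta_y=S^+_y$.
Replacing this factor by $\sn_y$ gives a neutral monomial $\Theta'$ of the same degree, and $[\Theta',S^+_y]=\Theta$.
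If the degree is at most $N$, then $I$ contains no other site congruent to $y$.
Charge $-1$ is treated in the same way, using $[\bn,S^-]=S^-$.
\end{proof}

Treat $\tau$ as a formal variable, and write $\equiv$ for equality modulo $\tau^{N+1}$.
Set
\begin{equation}
\fg:=\bigoplus_{k=1}^N\tau^k\fL_k,\qquad\fm:=\bigoplus_{k=1}^N\tau^k\fM_k,\qquad\cG:=\exp\fg.
\end{equation}
Then $\cG$ is a finite-dimensional nilpotent Lie group that does not depend on $m$, and it acts on $X+\fm$ by conjugation.
For an interval $B$, let $\fg_B$ be the analogue of $\fg$ built from monomials inside $B$, without periodization.

We will use the following two remarks repeatedly.
Conjugation by $\cG$ does not change the term of lowest order in $\tau$.
A subspace of $\fg$ is all of $\fg$ if, for each $k$, it contains elements with every lowest-order term in $\tau^k\fL_k$; the same holds for $\fg_B$ and $\fm$.

\subsection{Stable gates with free parameters}

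Call a neutral monomial on at least two sites \textbf{simple} if all its fluxes lie in $\{-1,0,1\}$, its first factor is not $\bn$, and its last factor is not $\sn$.
Its degree is then the number of its bonds.

\begin{lemma}\label{lem:gate}
For $w>0$, the operators $1+wE_x$ and $1+wF_x$ are stable.
If $\Theta$ is a simple monomial of degree $d$ on $I$, then there is a product $U_\Theta(w)$ of $2d$ such operators inside $I$ for which $U_\Theta(w)+\theta w^d\Theta$ is stable or zero whenever $\theta\in[-2,2]$.
\end{lemma}

\begin{proof}
We first represent any product $U$ of such operators by a graph.
To each site $x$, attach a long path with vertices $0,1,\dots,2k+1$ and edges of weight one.
Give the variable $z_x'$ to the vertex $0$ and the variable $z_x$ to the vertex $2k+1$, and set the variables of the inner vertices to zero.
Label the odd inner vertices by $S^-$ and the even ones by $S^+$.

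If some inner vertices are deleted, the matching polynomial of the rest of the path is $\bra{z_x}\Pi\ket{z'_x}$, where $\Pi$ is the product of the deleted labels, with higher vertices acting later.
Indeed, if nothing is deleted, both expressions equal $1+z_xz_x'$.
Otherwise both vanish unless the deleted vertices alternate in parity.
If they do, both consist of a factor $z_x'$ when the lowest one is odd and a factor $z_x$ when the highest one is even.

Represent each factor of $U$ by an edge of weight $w$ between two neighboring paths.
Place its ends at vertices labeled by its two spin operators, respecting on each path the order in which the factors act.
Expanding over these edges shows that the resulting bipartite graph $G$ satisfies $\cM_G=\bra zU\ket{z'}$.
By Lemma~\ref{lem:cycle}, this proves the first claim.

For $U_\Theta$, put a lower and an upper factor on each bond $b$ of $I$, of types
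\[
(\text{lower},\text{upper})=(E,E),\ (E,F),\ (F,F)\qquad\text{for }\phi_b=1,\ 0,\ -1,\text{ respectively}.
\]
All lower factors act before all upper ones.
Within each of the two layers, we are free to prescribe the order of every pair of adjacent factors, since every orientation of a path is acyclic.
On each interior path, join the ends of the two lower edges by a segment, and do the same for the two upper edges.
On each of the two extreme paths, join the end of the lower edge to the end of the upper edge.
These segments and the $2d$ edges of weight $w$ form a cycle $\gamma$, and $\prod_{e\in\gamma}\sqrt{w_e}=w^d$.

The graph $G-\gamma$ has no edges between different paths.
Deleting a segment inserts $S^\pm$ if both its ends are labeled $S^\pm$.
It inserts $\sn$ if its lower end is labeled $S^-$ and its upper end $S^+$, and $\bn$ in the opposite case.
At the two extreme sites, this gives exactly the factors of $\Theta$, because $\Theta$ is simple.
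At an interior site $x$, a layer whose two adjacent factors have the same type inserts $\sn$ or $\bn$, at our choice.
If $\Theta_x$ is a projection, both layers are of this kind, and we choose $\Theta_x$ twice.
If $\Theta_x=S^\pm$, then exactly one layer changes type at $x$, and this layer inserts $S^\pm$.
We choose the projection in the other layer so that the product is $S^\pm$.
Hence $\cM_{G-\gamma}=\bra z\Theta\ket{z'}$, and Lemma~\ref{lem:cycle} applies.
\end{proof}

A \textbf{gate} is an operator on an interval of at most $M$ sites, analytic near the origin in $\tau$ and in finitely many parameters $\theta$.
We require it to be the identity at $\tau=0$, and to be real and stable for all small $\tau>0$ and small real $\theta$.
By Lemma~\ref{lem:asano}, a product of gates on the same interval is a gate.

Fix an interval $B$ of $M$ sites.
A \textbf{scheme} $U_\theta(\tau)$ is a finite product of gates inside $B$ of the following kinds, with a separate parameter for each gate:
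\begin{equation}\label{eq:scheme}
1+\tau E_x,\qquad1+\tau F_x,\qquad e^{\theta\tau^k\sn_x},\qquad e^{\theta\tau^k\bn_x},\qquad U_\Theta(\tau)+\theta\tau^k\Theta.
\end{equation}
Here $1\le k\le N$, and $\Theta$ is simple with $\deg\Theta\le k$.
Modulo $\tau^{N+1}$, all these gates lie in $\exp\fg_B$.
For the last one, write it as $U_\Theta(1+\theta\tau^kU_\Theta^{-1}\Theta)$.
The element $\tau^kU_\Theta^{-1}\Theta$ and its powers lie in $\fg_B$ by subadditivity of the degree, because $\Theta$ meets every factor of $U_\Theta$.

\begin{lemma}\label{lem:scheme}
There is a scheme for which $\theta\mapsto U_\theta\in\exp\fg_B$ is a submersion at $\theta=0$.
\end{lemma}

\begin{proof}
We use the maximal-rank argument of control theory~\cite{Kr}.
Let $\cR(U)\subset\fg_B$ be the span of the derivatives $U_0^{-1}\partial_{\theta_i}U_\theta|_{\theta=0}$, and let $\cR$ be the sum of these spaces over all schemes.
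For two schemes,
\[
\cR(U'U)=\cR(U)+U_0^{-1}\cR(U')U_0.
\]
If $\cR(U)$ has maximal dimension, this gives $U_0^{-1}\cR U_0\subset\cR(U)\subset\cR$, so $\cR(U)=\cR$.
The same identity shows that $\cR$ is invariant under conjugation by $1+\tau E_x=e^{\tau E_x}$.
Taking the logarithm, $\cR$ is invariant under $[\tau E_x,\cdot\,]$, and likewise under $[\tau F_x,\cdot\,]$.

It remains to show that $\cR$ contains an element $\tau^k\Theta+O(\tau^{k+1})$ for each neutral $\Theta$ in $B$ and each $k\ge\max\{1,\deg\Theta\}$.
For one-site monomials and for simple ones, this follows from~\eqref{eq:scheme}.
It extends to all monomials with fluxes in $\{-1,0,1\}$ by induction on the length, using $\sn+\bn=1$ at the two ends.

Suppose that the largest flux is at least $2$, and let $\{x,x+1\}$ be the first bond that attains it.
Then $\Theta_x=S_x^-$ and $\Theta_{x+1}\ne S^-_{x+1}$.
The identities
\[
[E_x,\sn_xS^-_{x+1}]=S_x^-\sn_{x+1},\qquad[E_x,\bn_xS^-_{x+1}]=-S^-_x\bn_{x+1},\qquad[E_x,\sn_x\bn_{x+1}]=S_x^-S^+_{x+1}
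\]
show that $\Theta=\pm[E_x,\Theta']$, where $\Theta'$ has one unit of flux less across this bond and the same flux elsewhere.
Thus $\deg\Theta'=\deg\Theta-1$.
A flux of at most $-2$ is treated with $F_x$, by left-right symmetry.
Induction on the degree completes the proof.
\end{proof}

\subsection{Absorbing the perturbation}

A \textbf{layer} is an $M$-periodic tensor product of gates on disjoint intervals.
A \textbf{circuit} is a finite product of layers.

\begin{lemma}\label{lem:neutral}
For each $s>0$, there is a circuit $P_\theta$ with $P_0\equiv e^{s\tau(E+F)}$ such that $\theta\mapsto P_\theta\in\cG$ is a submersion at $\theta=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: one interval.}
Let $E_B$ and $F_B$ be the parts of $E$ and $F$ inside $B$.
For any $s'>0$, we construct a gate $G_\theta$ with $G_0=e^{s'\tau E_B}e^{s'\tau F_B}$ that is a submersion onto $\exp\fg_B$.

The operators $E_x$, $F_x$, $\sn_x$ represent the matrix units $e_{x+1,x}$, $e_{x,x+1}$, $e_{x,x}$ on the exterior algebra of $\R^M$, so we may compute with $M\times M$ matrices.
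Let $S:=\sum_xe_{x+1,x}$.
We use two classical facts.
First, every minor of $e^{s'S}$ that is not identically zero on lower unitriangular matrices is positive, by Aitken's formula for the number of skew tableaux~\cite[Section~7.16]{St}.
Second, a lower unitriangular matrix with non-negative minors is a product of matrices $1+ce_{x+1,x}$ with $c\ge0$, by the Loewner--Whitney theorem~\cite{FZ}.
Hence every lower unitriangular matrix close to $e^{s'S}$ is such a product.
By Lemmas~\ref{lem:asano} and~\ref{lem:gate}, it represents a stable operator.
In particular, $e^{s'\tau E_B}$ and $e^{s'\tau F_B}$ are gates.

Take the scheme of Lemma~\ref{lem:scheme} and a small $\delta>0$.
Since $\tau\mapsto\delta\tau$ is an automorphism of $\fg_B$, the map $\theta\mapsto U_\theta(\delta\tau)$ is still a submersion.
Now $E_x$ commutes with $F_y$ for $y\ne x$, and for $y=x$ the two elementary matrices can be interchanged by Gaussian elimination.
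Therefore $U_0(\delta\tau)=U_EU_FU_D$.
Here $U_D$ is positive and diagonal, and $U_E$ and $U_F$ are products of a fixed number of factors $1+O(\delta\tau)E_x$ and $1+O(\delta\tau)F_x$, with coefficients analytic in $\tau$.
Set
\[
G_\theta:=\big(e^{s'\tau E_B}U_E^{-1}\big)\,U_\theta(\delta\tau)\,U_D^{-1}\,\big(U_F^{-1}e^{s'\tau F_B}\big).
\]
Conjugation by $\operatorname{diag}(\tau^{-x})$ turns the first bracket into a lower unitriangular matrix $e^{s'S}+O(\delta)$, uniformly in $\tau\in(0,1]$.
So this bracket is stable once $\delta$ is small enough.
The last bracket is treated by transposition, and $U_D^{-1}$ is a tensor product of positive diagonal matrices.
Thus $G_\theta$ has the required properties.

\emph{Step 2: decoupling the intervals.}
Partition the ring into intervals of $M$ sites.
Write $E=E'+E''$, where $E''$ collects the bonds between intervals, and split $F$ likewise.
Let $E''(y):=e^{-y\tau E'}E''e^{y\tau E'}$.
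Modulo $\tau^{N+1}$, the operator $\tau E''(y)$ is a polynomial in $y$ of degree less than $N$.
Its coefficients are combinations of matrix units that lead from the last $N$ sites of an interval to the first $N$ sites of the next.
Since $M\ge2N$, all these matrix units commute.

Let $y_1<\dots<y_N$ and $\omega_1,\dots,\omega_N>0$ be the Gauss--Legendre nodes and weights on $[0,s/2]$.
The interaction picture then gives
\begin{align*}
e^{s\tau E/2}&\equiv e^{s\tau E'/2}\exp\Big(\tau\int_0^{s/2}E''(y)\,dy\Big)\equiv e^{s\tau E'/2}\prod_ie^{\omega_i\tau E''(y_i)}\\
&\equiv e^{(s/2-y_N)\tau E'}e^{\omega_N\tau E''}\cdots e^{(y_2-y_1)\tau E'}e^{\omega_1\tau E''}e^{y_1\tau E'}.
\end{align*}
The last expression is a circuit, and its transpose is a circuit for $e^{s\tau F/2}$.
On the ring, $[E,F]=\sum_x(\sn_{x+1}-\sn_x)=0$.
So the product of these two circuits is congruent to $e^{s\tau(E+F)/2}$.
In its middle stands the layer $e^{y_1\tau E'}e^{y_1\tau F'}$, which we replace by copies of the gate $G_\theta$ from Step~1, with $s'=y_1$.

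\emph{Step 3: two partitions.}
Let $P_\theta$ be the product of the circuit from Step~2 and its shift by $M/2$, with independent parameters.
A monomial of degree at most $N$ has at most $M/2$ sites, so it lies within an interval of one of the two partitions.
The lowest-order terms of the derivatives of $P_\theta$ therefore span every $\tau^k\fL_k$.
\end{proof}

We next insert the field.
In the following lemma, $\tau$ and $g$ are independent variables, while $\eta$ and the coefficients of the $V_i$ are constants.
We also allow one-site gates that depend on $g$.

\begin{lemma}\label{lem:field}
If $\eta_0$ is small enough, there is a circuit $\Gamma(\tau,g)$ with the following properties.
\begin{enumerate}
\item The number of layers is bounded.
The gates are analytic and bounded on a fixed bidisc, equal the identity at the origin, and are stable for small positive $\tau$ and $g$.
All of this is uniform in $\eta$ and the $V_i$.
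\item One layer equals $e^{c_*gX}$, where $c_*>0$ is a constant.
\item On every long ring, the Taylor series of $e^{-K}\Gamma-1$ lies in the ideal $(\tau^{N+1},g^2\tau,g^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i\le2M+1$, let $\rho_i$ be the Gauss--Legendre rule on $[0,1]$ with $N+i$ nodes, viewed as a probability measure.
These measures are symmetric about $1/2$ and integrate polynomials of degree $N$ exactly.
By the interlacing of Legendre zeros, their smallest nodes strictly decrease with $i$.
In particular, they are linearly independent.

Let $s_1<\dots<s_J$ be all their nodes, put $s_0:=0$ and $s_{J+1}:=1$, and define
\[
X_j:=\frac12\sum_{i=1}^{2M}\big(\rho_i(s_j)+\rho_{2M+1}(s_j)\big)\Sigma_i.
\]
Then $\sum_jX_j=X$, $X_j=X_{J+1-j}$, and $X_1=c_*X$ with $c_*>0$.
By linear independence, the $X_j$ have the same span as the $\Sigma_i$.
Each $e^{gX_j}$ is a tensor product of matrices with non-negative entries, hence stable.
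We look for $\Gamma$ in the form
\[
\Gamma=P_Je^{gX_J}P_{J-1}\cdots P_1e^{gX_1}P_0,
\]
where the $P_j$ are circuits independent of $g$.

Write $K=K_0+gK_1+O(g^2)$ and $Q_j:=P_{j-1}\cdots P_0$.
Then $\Gamma$ and $e^K$ agree modulo $(\tau^{N+1},g^2)$ if
\begin{equation}\label{eq:match}
Q_{J+1}\equiv e^{K_0}\qquad\text{and}\qquad\sum_{j=1}^JQ_j^{-1}X_jQ_j\equiv\int_0^1e^{-sK_0}K_1e^{sK_0}\,ds.
\end{equation}
Since $N\ge r^2$, we have $K_0\in\fg$ and $K_1\in X+\fm$, and they lie within $O(\eta)$ of $\tau(E+F)$ and $X$.
For $\eta=0$, the choice $Q_j=e^{s_j\tau(E+F)}$ solves~\eqref{eq:match}, because the quadrature is exact for each $\Sigma_i$.

Regard the sum in~\eqref{eq:match} as a map $\cG^J\to X+\fm$.
Replacing $Q_j$ by $e^{A_j}Q_j$ changes it, to first order, by $\sum_jQ_j^{-1}[X_j,A_j]Q_j$.
By Lemma~\ref{lem:graded}, the lowest-order terms of these variations span every $\tau^k\fM_k$.
So the map is a submersion, and for small $\eta$ the equations~\eqref{eq:match} have a solution with each $Q_j$ close to $e^{s_j\tau(E+F)}$.
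With $Q_0:=1$, the element $Q_{j+1}Q_j^{-1}$ is then close to $e^{(s_{j+1}-s_j)\tau(E+F)}$.
Lemma~\ref{lem:neutral} realizes it by a circuit $P_j$ whose parameters lie in a fixed small ball.

Finally, at $\tau=0$ we have $K=gX$, while $\Gamma$ is the palindromic product $\prod_je^{gX_j}=e^{gX}+O(g^3)$.
Hence $e^{-K}\Gamma-1$ lies in $(\tau^{N+1},g^2)\cap(\tau,g^3)=(\tau^{N+1},g^2\tau,g^3)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:chain}}

\paragraph{Comparison with the circuit}
Let $m\in\{L,2L\}$, $\Delta:=e^{-K}\Gamma$, and $\partial:=\tau\partial_\tau+g\partial_g$.
Then
\[
(\partial\Delta)\Delta^{-1}=e^{-K}(\partial\Gamma)\Gamma^{-1}e^K-\int_0^1e^{-sK}(\partial K)e^{sK}\,ds.
\]
On a small fixed bidisc, both $(\partial\Gamma)\Gamma^{-1}$ and $\partial K$ are sums of $O(m)$ bounded operators of bounded range.
For such an operator $A$, the $j$-fold commutator with $K$ involves $O(j)$ sites, so its norm is at most $j!\,(C|\tau|+C|g|)^j\|A\|$.
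After shrinking the bidisc, we obtain $\|(\partial\Delta)\Delta^{-1}\|\le Cm$ on it.

The Taylor series of $(\partial\Delta)\Delta^{-1}$ lies in the ideal of Lemma~\ref{lem:field}.
Cauchy's estimates therefore improve the bound to $Cm(\tau^{N+1}+g^2\tau+g^3)$ for small positive $\tau,g$.
Integrating along the ray from the origin and using $\tau^{N/2}\le g\le\tau$ gives $\|\Delta-1\|\le Cmg^2\tau$.

Now $\Gamma=e^K\Delta$, and $e^K$ is positive definite.
H\"older's inequality for Schatten norms yields
\[
|\tr_m\Gamma^m-\tr_me^{mK}|\le\big((1+\|\Delta-1\|)^m-1\big)\tr_me^{mK}\le C\tau^{1/2}\tr_me^{mK},
\]
since $m^2g^2\tau\le16\tau^{1/2}$.
It thus suffices to prove the proposition with $\Gamma$ in place of $e^K$.

\paragraph{Absence of zeros}
The distinguished layer equals $e^{c_*gm}D_{\zeta_*}$, where $\zeta_*:=e^{-2c_*g}$.
The scalar factor cancels from the ratio in the proposition.
Let $G$ be the product of the other layers, in cyclic order, and put $\Xi_m(\zeta):=\tr_m(D_\zeta G)^m$.
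By Lemma~\ref{lem:asano}, $\Xi_m$ has no zeros in the open unit disc.

For small $\zeta$, we use a polymer expansion on the torus of cells $(x,i)$, where $x$ is a site and $i$ indexes the copies of $G$.
Write each gate as $1+O(\tau)$ and each factor of $D_\zeta$ as $\kb+++\zeta\kb--$, and expand.
Each chosen small term touches at most $M$ adjacent cells.
Since $\kb++$ has rank one, the trace factorizes over the connected clusters of chosen terms.
A cluster of $k$ terms has weight at most $(C\tau+C|\zeta|)^k$.
By the Koteck\'y--Preiss theorem~\cite{KP}, there is a constant $\zeta_0>0$ such that, for small $\tau$,
\[
\log\Xi_m(\zeta)=m^2\psi(\zeta)+O(m^2e^{-cm})\qquad\text{for }|\zeta|\le\zeta_0,
\]
where $\psi$ is bounded and independent of $m$.
The error comes from the clusters whose diameter is comparable to $m$.

The function $h:=4\log\Xi_L-\log\Xi_{2L}$ is therefore analytic in the unit disc, and $|h|\le CL^2e^{-cL}$ for $|\zeta|\le\zeta_0$.
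Moreover, $|\Xi_m|\le e^{Cm^2}$ in the disc, so the Borel--Carath\'eodory inequality gives $|h(\zeta)|\le CL^2/(1-|\zeta|)$.
Apply the three-circles theorem with the radii $\zeta_0<\zeta_*<\sqrt{\zeta_*}$.
It gives
\[
|h(\zeta_*)|\le CL^2g^{-1}e^{-cgL}.
\]
This tends to zero, because $gL\ge\tau^{-1/4}$ and $L^2/g$ is bounded by a power of $1/\tau$.
\qed

\section{The orientational phases at a mesoscopic scale}\label{sec:orient}

We return to the dimer model.
If it has exactly two phases and no further structure, then $Z(L,L)$ should be close to $2e^{\psi L^2}$ for some $\psi$.
This suggests studying
\begin{equation}
\bar q(L):=\log\frac{Z(L,L)^4}{8\,Z(2L,2L)}.
\end{equation}
The main result of this section is as follows.

\begin{theorem}[Finite-size estimate]\label{thm:seed}
There is a power of two $L_0=L_0(t)\le\ell_0^{1+\epsilon}$ such that $L_0\to\infty$ and $\bar q(L_0)\to0$ as $t\to0$.
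\end{theorem}

\subsection{The Peierls estimate}

We begin with a quantitative form of the orientational order proved in~\cite{HL79}.
In this subsection, $L\ge4$ is a power of two and $m,n\in\{L,2L,4L\}$.
A \textbf{segment} is a set of consecutive vertices, or faces, in a row or a column.

\begin{lemma}\label{lem:peierls}
There are disjoint, translation-invariant events $\cO_\ver$ and $\cO_\hor$, determined by the dimers and exchanged by $(x,y)\mapsto(y,x)$, such that $\mu_{m,n}(\cO_\ver\cup\cO_\hor)\ge1-e^{-L}/2$.
Moreover, for each segment of $j\le L$ vertices,
\begin{equation}\label{eq:segment}
\mu_{m,n}\big(\cO_\ver\cap\{\text{at least $i$ of its vertices are not vertical}\}\big)\le2^jt^{i/8}.
\end{equation}
\end{lemma}

\begin{proof}
Call a face vertical, or horizontal, if all four of its corners are, and call it bad otherwise.
A bad face has a vacant corner or a broken link as a side.
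So the corresponding patterns on a $2\times2$ block have total weight at most $3^{12}t$.
Applying Lemma~\ref{lem:chess} to one of four sublattices, we find that $k$ given faces are all bad with probability at most $(27t^{1/4})^k$.

A \textbf{cluster} is a connected component of bad faces, where faces that share a corner are adjacent.
With probability at least $1-16L^2(Ct^{1/4})^L$, every cluster has fewer than $L$ faces.
Assume this from now on.
Each cluster then lifts to the plane, and its \textbf{box} is the smallest rectangle of faces that contains it.

All faces outside the boxes have the same orientation.
Indeed, a vertical and a horizontal face cannot touch, so two such faces in the plane are separated by a connected set of bad faces~\cite{Ti}.
This set is finite, so it surrounds one of the two faces, which then lies in a box.
Let $\cO_\ver$ be the event that all clusters have fewer than $L$ faces and that some face outside the boxes is vertical.
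Define $\cO_\hor$ likewise.

Fix a segment of $j$ faces, and let $W$ be the total size of the clusters whose boxes meet it.
The boxes cover at most $W$ faces of the segment.
At most $jC^k$ connected sets of $k$ faces have a box that meets the segment.
Summing over families of disjoint connected sets, the expectation of $t^{-W/8}$, on the event that all clusters have fewer than $L$ faces, is at most
\[
\exp\Big(j\sum_{k\ge1}(27Ct^{1/8})^k\Big)\le2^j.
\]
On $\cO_\ver$, the face to the upper right of a non-vertical vertex lies in a box.
So Markov's inequality gives~\eqref{eq:segment}.
It also bounds the probability that the boxes cover everything by $2^Lt^{L/8}$, which completes the proof.
\end{proof}

Let $\cV_\ver$ be the event that more than half of the vertices of every segment of length $L/2$ are vertical.
Define $\cV_\hor$ likewise.
Call $\cA$ a \textbf{majority event} if it contains $\cV_\ver$ and is disjoint from $\cV_\hor$.

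\begin{corollary}\label{cor:majority}
If $\cA$ is a majority event, then $\mu_{m,n}(\cA\triangle\cO_\ver)\le e^{-L}$.
If also $m=n$, then $\mu_{m,m}(\cA)=\frac12+O(e^{-L})$.
\end{corollary}

\begin{proof}
By~\eqref{eq:segment} and a union bound, each of $\cO_\ver\setminus\cV_\ver$ and $\cO_\hor\setminus\cV_\hor$ has probability at most $32L^2\,2^{L/2}t^{L/32}\le e^{-L}/4$.
The second claim follows by symmetry.
\end{proof}

\subsection{Reduction to a spin chain}

Fix a power of two $R\ge64p$, and tile the torus by blocks of $R\times1$ vertices.
In the \textbf{restricted model}, no horizontal rod may contain all the vertices of a block.
Its partition function $Z^R$ is spectral on $2R\N\times2\N$.
Its horizontal rods have fewer than $2R$ vertices.

\begin{proposition}\label{prop:reduction}
There is a symmetric interaction of period $R$,
\begin{equation}\label{eq:H}
\sH=t^6(E+F)+vt^2X+t^7V_0+vt^3V_1+v^2V_2,
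\end{equation}
with the following properties.
The $V_i$ are built from monomials on at most $r=r(R)$ sites, with coefficients polynomial in $t$ and $v$.
The monomials of $V_0$ are neutral, and those of $V_1$ have charge $\pm1$.
If $m,n\in2R\N$ and $n\ge2Rm$, then
\[
Z^R(m,n)=(1+o(1))\tr_me^{n\sH/2}\qquad\text{as }m\to\infty\text{ and }mnt^R\to0.
\]
\end{proposition}

The proof is a finite-order perturbation expansion of Schrieffer--Wolff type; see~\cite{BDL}.
We first give a lemma that turns formal identities into norm estimates.

Consider a family of operators $A_J$ on the ring, indexed by the sets $J$ of bonds, whose entries are power series in two independent variables $t$ and $v$.
We omit the index when $J$ contains all bonds.
Let $A^c_J:=\sum_{J'\subset J}(-1)^{|J\setminus J'|}A_{J'}$.
Call the family \textbf{local} if
\begin{enumerate}
\item[(a)] $A_J$ is a tensor product over the components of the graph $(\Z/m\Z,J)$, and each factor depends only on its component;
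\item[(b)] $A_J^c$ vanishes at the origin to order at least $|J|/R$.
\end{enumerate}
Since $(AB)^c_J=\sum_{J_1\cup J_2=J}A^c_{J_1}B^c_{J_2}$, property (b) is preserved by sums, products, and power series.
By (a), $A^c_J$ also factorizes over components.
We write $A^c(I)$ for the factor of a component $I$, which is a single site, an arc, or the whole ring.
Then $A=\sum_JA_J^c$ is the sum, over all decompositions of the ring into such components, of $\bigotimes_IA^c(I)$.

\begin{lemma}\label{lem:compare}
Let $A$ and $B$ be local families that agree at all orders below $R$.
Suppose that, for $|t|,|v|\le1/2$, their factors on components with $s$ sites are analytic and have norm at most $C^s$.
Suppose also that their one-site factors are non-zero orthogonal projections at the origin.
If $0\le v\le t$, $t$ is small, and $mt^R\le1$, then $\|A-B\|\le Cmt^R\|A\|$.
\end{lemma}

\begin{proof}
Let $I$ have $s$ sites and $b\ge s-1$ bonds.
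By the Schwarz lemma, $A^c(I)$ and $B^c(I)$ have norm at most $C^s(2t)^{b/R}$, and their difference has norm at most $C^s(2t)^{\max\{R,b/R\}}$.
Interpolate linearly between them, and call the resulting family $A(y)$, where $y\in[0,1]$.
For small $t$, its one-site factors have norm at least $3/4$, and for every site $x$,
\[
\sum_{I\ni x,\ s\ge2}2^s\|A^c(I;y)\|\le\frac14,\qquad\sum_{I\ni x}2^s\|A^c(I)-B^c(I)\|\le Ct^R.
\]
For an arc $\Lambda$, or for the whole ring, let $N(\Lambda)$ be the norm of the sum over the decompositions of $\Lambda$, with $N(\emptyset):=1$.
We claim that $N(\Lambda\setminus\{x\})\le2N(\Lambda)$ whenever $x$ is an end of the arc or any site of the ring.
To see this, split the sum according to the component $I$ that contains $x$.
By induction on $|\Lambda|$, we have $N(\Lambda\setminus I)\le2^{s-1}N(\Lambda\setminus\{x\})$.
Hence $N(\Lambda)\ge(\frac34-\frac14)N(\Lambda\setminus\{x\})$, as claimed.

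Differentiating in $y$ and using the claim gives
\[
\|A'(y)\|\le\sum_I\|A^c(I)-B^c(I)\|\,2^s\,\|A(y)\|\le Cmt^R\|A(y)\|.
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
\emph{Step 1: the transfer matrix.}
We have $Z^R(m,n)=\tr T^n$, where the symmetric matrix $T$ acts on the states of a row of vertical edges.
It is a sum over the allowed families of horizontal rods in one row.
A rod with $2k$ vertices contributes $t^2u^{2k-2}(\kb\so\so)^{\otimes2k}$.
Every other site contributes
\[
\kb{\sd}{\sk'}+\kb{\sk'}{\sd}+v\kb\so\so,\qquad\text{where }\ket{\sk'}:=u\ket\sk+t\ket\so.
\]
We use the orthonormal basis $\ket\sd$, $\ket{\sk'}$, $u\ket\so-t\ket\sk$.
At each site, we identify the span of the first two vectors with $\C^2$, taking $\ket1=\ket\sd$ at even sites and $\ket0=\ket\sd$ at odd sites.
Let $\iota$ be the resulting inclusion of $(\C^2)^{\otimes m}$.

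Define $T_J$ by allowing only rods whose bonds lie in $J$.
This family is local, since a rod has order two and fewer than $2R$ bonds.
So $A:=T^2$ is local too, and $A=\iota\iota^\top$ at the origin.

\emph{Step 2: the effective interaction.}
For small $t$ and $v$, let $\sP_J$ be the spectral projection of $A_J$ for the eigenvalues near one.
Define the power series
\[
W:=\sP\iota(\iota^\top\sP\iota)^{-1/2},\qquad\hat A:=W^\top AW.
\]
These constructions respect tensor products.
Together with the resolvent expansion of $\sP$, this shows that $W$ and $\hat A$ are local.
We have $W^\top W=1$ and $WW^\top=\sP$.
Since $(1-\sP)A$ vanishes at the origin,
\begin{equation}\label{eq:formal}
A^R=W\hat A^RW^\top+(\text{terms of order at least }R).
\end{equation}
By (a), $\log\hat A_J$ is a sum over components.
By inclusion--exclusion, it is therefore a sum of terms indexed by the sites and arcs in $J$, each acting only on its own sites.
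By (b), the term of an arc with $b$ bonds has order at least $b/R$.
Let $\sH$ consist of the terms of $\log\hat A$ of order below $R$.
This is a symmetric interaction of period $R$ and bounded range, and it does not depend on $m$ for large $m$.

\emph{Step 3: the leading terms.}
Let $\cJ:=(t^4,vt)$ and $\cI:=(t^7,vt^3,v^2)$, so that $\cJ^2\subset\cI$.
Put $\Pi:=1-\iota\iota^\top$.
Since $\langle\so|\sk'\rangle=t$ and $\langle\so|\sd\rangle=0$, a rod or a vacancy acting on the range of $\iota$ gains a factor $t$ at each of its sites.
Thus $\Pi T\iota$ has entries in $\cJ$, and so do $\Pi A\iota$ and $\Pi\sP\iota$.
From $\sP^2=\sP$, we get $\iota^\top\sP\iota=1$ modulo $\cJ^2$.
Consequently, modulo $\cJ^2$,
\[
\hat A=\iota^\top A\sP\iota=\iota^\top A\iota=(\iota^\top T\iota)^2.
\]
Modulo $\cI$, the operator $\iota^\top T\iota$ has only three kinds of terms.
The first exchanges $\sd$ and $\sk'$ at every site.
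The second does so except at one site, where it acts as $vt^2\kb{\sk'}{\sk'}$.
The third does so except at two adjacent sites, where it acts as $t^6(\kb{\sk'}{\sk'})^{\otimes2}$.
Squaring, and recalling the alternating identification with $\C^2$, we obtain $\hat A=1+t^6(E+F)+vt^2X$ modulo $\cI$.
The same calculation applies to each $J$, so $\sH$ has the form~\eqref{eq:H}, where we take $V_0$ and $V_1$ independent of $v$.

To find the charges, consider $\mathsf Q:=\sum_x(-1)^x\kb\sd\sd_x$.
It commutes with $\iota\iota^\top$, and on the range of $\iota$ it equals $\sum_x\sn_x$ up to a constant.
Rods have an even number of vertices.
So the values of $\mathsf Q$ below and above a row sum to $0$ if the row has no vacancy, and to $\pm1$ if it has one.
Hence the $v^0$ coefficient of $A$ conserves $\mathsf Q$, and the $v^1$ coefficient changes it by $\pm1$.
Series with this property form an algebra closed under transposition.
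The property therefore passes to $\sP$, $\hat A$, and $\sH$.

\emph{Step 4: the traces.}
Truncate each $W^c(I)$ below order $R$, and let $\tilde W$ be the local family assembled from these truncations.
By~\eqref{eq:formal}, Lemma~\ref{lem:compare} applies to the pair $A^R$ and $\tilde We^{R\sH}\tilde W^\top$.
It also applies to the pair $1$ and $\tilde W^\top\tilde W$.
The non-zero eigenvalues of $\tilde We^{R\sH}\tilde W^\top$ are those of $e^{R\sH/2}\tilde W^\top\tilde We^{R\sH/2}$.

Let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of $e^{R\sH}$, padded with zeros.
By the min-max principle, the $i$-th eigenvalue of $A^R$ is $\alpha_i+O(mt^R\alpha_1)$.
Raise these eigenvalues to the power $k:=n/2R\ge m$.
Those with $\alpha_i\ge\alpha_1/10$ acquire a relative error $O(mnt^R)$.
The others contribute at most $3^m(\alpha_1/9)^k\le3^{-m}\alpha_1^k$ to either trace.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:seed}}

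Let $r$ be as in Proposition~\ref{prop:reduction}.
Put $\kappa:=\epsilon/(2r^2)$, and fix an integer $N\ge\max\{r^2,2p/\kappa\}$.
Let $j$ be the power of two for which $\tau:=jt^6$ lies in $(t^\kappa/2,t^\kappa]$.
Set
\[
g:=jvt^2=\tau t^{p-4},\qquad\eta:=t\tau^{-r^2}.
\]
Then $\eta\to0$ and $\tau^{N/2}\le g\le\tau$; the last inequality is where $\lambda\ge3a$ is used.
Moreover,
\[
j\sH=\tau(E+F)+gX+\eta\tau^{r^2}(\tau V_0+gV_1)+g^2\tau\,(t/\tau)^2V_2.
\]
This has the form~\eqref{eq:K}, with the bounded interactions $\tau V_0$, $V_1$, and $(t/\tau)^2V_2$.

Let $L$ be as in Proposition~\ref{prop:chain}.
Then $L\to\infty$, and $2jL\le4\tau^{-1/4}\ell_0$.
Since $R\ge64p$, Proposition~\ref{prop:reduction} applies to the tori $L\times2jL$ and $2L\times4jL$.
The two propositions together give $q_{Z^R}(L,2jL)\to0$.

We now pass to a square torus by Lemma~\ref{lem:double}.
Choose $i$ with $1\le2^i\tau<2$.
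Doubling both sides $i$ times brings $q_{Z^R}$ below $e^{-1/\tau}$.
Doubling the width a further $\log_2(2j)$ times multiplies this bound by at most $4j^2\le4t^{-12}$.
We conclude that $q_{Z^R}(L_0,L_0)\to0$, where
\[
L_0:=2^{i+1}jL\le8\tau^{-5/4}\ell_0\le\ell_0^{1+\epsilon}.
\]

It remains to show that $Z^R(m,m)/Z(m,m)\to1/2$ for $m\in\{L_0,2L_0\}$.
This ratio is the probability that the restriction holds.
By~\eqref{eq:segment}, the probability that $\cO_\ver$ occurs and the restriction fails is at most $4L_0^2\,2^Rt^{R/8}$.
This tends to zero, because $L_0\le t^{-2p-4}$ and $R\ge64p$.
If $\cO_\hor$ occurs and the restriction holds, then a fixed block contains a non-horizontal vertex or an unbonded link.
That has probability at most $2^Rt^{1/8}+Rt^2$.
Since $\cO_\ver$ and $\cO_\hor$ each have probability $\frac12-o(1)$, the proof is complete.
\qed

\section{Absence of translational symmetry breaking}\label{sec:trans}

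In this section, we prove Theorem~\ref{thm:new}.
The length $L$ ranges over the numbers $2^iL_0$ with $i\ge0$.

\subsection{From one scale to all scales}

\begin{proposition}\label{prop:allscales}
For all $L$, we have $|\bar q(L)|\le\frac1{200}e^{-L/L_0}$.
Consequently, there is $\psi\in\R$ such that $Z(L,L)=(2+o(1))e^{\psi L^2}$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Let $Y_L$ be the partition function restricted to the configurations in which every $\frac L2\times\frac L2$ block of a fixed tiling has a strict majority of vertical vertices.
It is spectral on $L\N\times L\N$, and the restriction is a majority event.
By Corollary~\ref{cor:majority},
\begin{equation}\label{eq:qbar}
q_{Y_L}(L,L)=\bar q(L)+O(e^{-L}),\qquad q_{Y_L}(2L,2L)=\bar q(2L)+O(e^{-L}).
\end{equation}
Put $b:=e^{-L/L_0}$.
Since $L_0$ is large, both errors are at most $b^2/1000$.
If $|\bar q(L)|\le b/200$, then Lemma~\ref{lem:double} gives
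\[
|\bar q(2L)|\le33\Big(\frac b{200}+\frac b{1000}\Big)^2+\frac{b^2}{1000}\le\frac{b^2}{200}.
\]
Theorem~\ref{thm:seed} starts the induction.
Finally, the quantity $L^{-2}\log(Z(L,L)/2)$ changes by $-\bar q(L)/(4L^2)$ when $L$ is doubled.
Summing these changes gives the second claim.
\end{proof}

\subsection{Decay of correlations}

Let $\nu_L$ be the measure $\mu_{2L,2L}$ conditioned on $\cO_\ver$.
It is translation invariant.

\begin{proposition}\label{prop:decay}
Consider two bands of rows, separated by $d$ rows and contained in a band of $L$ rows.
Let $f$ and $f'$ take values in $[-1,1]$ and depend only on the edges meeting the first and the second band, respectively.
Then
\[
|\Cov_{\nu_L}(f,f')|\le e^{-d/L_0}+Ce^{-L/L_0}.
\]
The same holds for columns.
\end{proposition}

\begin{proof}
On tori of width $2L$, require every row to have a strict majority of vertical vertices.
This is a majority event.
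Its partition function is $Y_\row(2L,n)=\tr\hat T^n$, where $\hat T$ is symmetric and has non-negative entries.

By Corollary~\ref{cor:majority} and the symmetry between the orientations,
\[
(1-3e^{-L})Z(2L,L)\le Y_L(2L,L)+Y_L(L,2L)\le2Y_L(L,L)^2.
\]
The same corollary then gives
\begin{align*}
Y_\row(2L,L)&\le Y_L(2L,L)+2e^{-L}Z(2L,L)\le(1+Ce^{-L})Y_L(L,L)^2,\\
Y_\row(2L,2L)&\ge(1-Ce^{-L})Y_L(2L,2L).
\end{align*}
Let $\alpha_1\ge\alpha_2\ge\cdots$ be the absolute values of the eigenvalues of $\hat T$.
By~\eqref{eq:purity}, \eqref{eq:qbar}, and Proposition~\ref{prop:allscales},
\begin{equation}\label{eq:gap}
\sum_{i\ge2}(\alpha_i/\alpha_1)^L\le\exp\big(\bar q(L)+Ce^{-L}\big)-1\le e^{-L/L_0}.
\end{equation}
In particular, $\alpha_2/\alpha_1\le e^{-1/L_0}$.

Normalize $\hat T$ so that $\alpha_1=1$, and let $\Omega$ be its unit Perron vector.
Inserting $f$ into a band of $k$ rows produces a matrix $B_f$ whose entries are bounded in absolute value by those of $\hat T^k$.
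Hence $\|B_f\|\le1$, and likewise $\|B_{f'}\|\le1$.
At least $L$ rows of the torus carry no insertion.
By~\eqref{eq:gap}, the covariance under the row restriction therefore equals
\[
\bra\Omega B_f\big(\hat T^d-\kb\Omega\Omega\big)B_{f'}\ket\Omega+O(e^{-L/L_0}).
\]
The first term is at most $e^{-d/L_0}$ in absolute value.
By Corollary~\ref{cor:majority}, the restricted measure is within $O(e^{-L})$ of $\nu_L$ in total variation.
For columns, require a vertical majority in every column and argue in the same way.
\end{proof}

Fix a subsequence along which the dimer marginal of $\nu_L$ converges.
Call the limit $\mu_\ver$, and let $\mu_\hor$ be its mirror image.
Both are $\Z^2$-invariant, and they are distinct by~\eqref{eq:segment} with $i=j=1$.
Proposition~\ref{prop:decay} gives Item~\ref{it:decay} of Theorem~\ref{thm:new} for local functions, and hence for all measurable functions by approximation.
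In particular, both measures are ergodic.
Their average is a limit of the measures $\mu_{2L,2L}$, so it is a Gibbs measure.
The ergodic components of a periodic Gibbs measure are Gibbs measures~\cite[Theorem~(14.17)]{Ge}.
Hence $\mu_\ver$ and $\mu_\hor$ are Gibbs measures.

\subsection{Periodic Gibbs measures and extremality}

The \textbf{doubled model} consists of two copies of the dimer model that do not interact.
Classifying its periodic Gibbs measures will give uniqueness and extremality at once.

\begin{proposition}\label{prop:classify}
Every periodic Gibbs measure of the doubled model is a convex combination of the four measures $\mu_*\otimes\mu_{*'}$, where $*,*'\in\{\ver,\hor\}$.
\end{proposition}

\begin{proof}
By the ergodic decomposition, it suffices to consider a Gibbs measure $\rho$ that is ergodic under a sublattice $\cL$ of finite index.
Suppose that $\rho$ is none of the four products.
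Then there are a local function $f$ and $\gamma>0$ such that $\rho(f)$ is at distance at least $2\gamma$ from each of the four values $(\mu_*\otimes\mu_{*'})(f)$.

Fix an $L\times L$ block.
For each coset of $\cL$, average those translates of $f$ by vectors of the coset that are supported in the block.
Let $\cE$ be the event that one of these averages lies within $\gamma$ of $\rho(f)$.
By the ergodic theorem, every translate of $\cE$ has $\rho$-probability at least $1/2$ once $L$ is large.

On the other hand, $f$ is a finite sum of products of local functions of the two copies.
By Proposition~\ref{prop:decay}, each average has variance tending to zero under any product of two measures chosen from $\nu_L$ and its mirror image.
Along our subsequence, its mean tends to one of the four values above.
Therefore $\mu_{2L,2L}^{\otimes2}(\cE)\to0$ along the subsequence.

Let $\phi$ equal $25$ on $\cE$ and $1$ elsewhere.
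Let $Y$ be the partition function of the doubled model with $\phi$ reflected into every $L\times L$ block.
It is spectral.
By Proposition~\ref{prop:allscales},
\[
Y(2L,2L)\le Z(2L,2L)^2\big(1+4\cdot25^4\mu_{2L,2L}^{\otimes2}(\cE)\big)=(4+o(1))e^{2\psi(2L)^2}.
\]
Fix $L$ so large that the factor $4+o(1)$ is at most $9/2$ and that the lower bound $1/2$ above holds.
For $n=2Lk$ with $k$ a power of two, we then have
\begin{equation}\label{eq:upper}
Y(n,n)\le Y(2L,2L)^{k^2}\le(9/2)^{k^2}e^{2\psi n^2}.
\end{equation}

For a lower bound, let $\Phi$ be the product of $(k-2)^2$ translates of $\phi$ by vectors of $2L\Z^2$, all lying well inside an $n\times n$ box.
Erasing the dimers near the boundary of the box changes the weight by a factor of at most $e^{C_\beta n}$, and this map is at most $e^{C_\beta n}$-to-one.
So any two boundary conditions, including the periodic one, give expectations of $\Phi$ that agree up to a factor $e^{C'_\beta n}$.
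Using $\phi\ge1$ and then Jensen's inequality, we obtain
\[
\frac{Y(n,n)}{Z(n,n)^2}\ge\mu_{n,n}^{\otimes2}(\Phi)\ge e^{-C'_\beta n}\rho(\Phi)\ge e^{-C'_\beta n}\,5^{(k-2)^2}.
\]
Since $Z(n,n)\ge e^{\psi n^2}$ for large $n$, this contradicts~\eqref{eq:upper} as $k\to\infty$.
\end{proof}

If $\mu$ is a periodic Gibbs measure, we apply the proposition to $\mu\otimes\mu$ and take a marginal.
This shows that $\mu$ is a convex combination of $\mu_\ver$ and $\mu_\hor$.

To prove extremality, let $\mu_\ver=\int\mu\,\pi(d\mu)$ be the decomposition into extremal Gibbs measures.
This decomposition is unique~\cite[Chapter~7]{Ge}, so $\pi$ is translation invariant.
Hence $\rho:=\int\mu\otimes\mu\,\pi(d\mu)$ is a $\Z^2$-invariant Gibbs measure of the doubled model.
Both its marginals are $\mu_\ver$, so Proposition~\ref{prop:classify} forces $\rho=\mu_\ver\otimes\mu_\ver$.
Thus $\mu(f)$ has variance zero under $\pi$ for every local $f$, and $\mu_\ver$ is extremal.

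\subsection{Dimer densities}

It remains to prove Item~\ref{it:density} of Theorem~\ref{thm:new}.
We count broken links as in~\cite[Section~4.2]{He1}.
Fix a $256\times256$ block and a vertex $x$ next to its center.
By~\eqref{eq:segment}, with $\nu_L$-probability $1-O(t^8)$ every segment of $64$ vertices in the block contains a vertical vertex.
Suppose that this holds and that $x$ is not vertical.

The nearest vertical vertices above and below $x$ lie in the block, and each has weight $t$.
If $x$ is vacant, the pattern on the block therefore has weight at most $vt^2\le t^6$.
If $x$ belongs to a horizontal dimer, its two endpoints give four such vertices, and both ends of its rod lie in the block.
The pattern again has weight at most $t^6$.

By Lemma~\ref{lem:chess}, $x$ thus fails to be vertical with $\nu_L$-probability $O(t^6)$.
The same bound holds under $\mu_\ver$.
Since $t^6=e^{-3\beta a}$, translation invariance gives both density estimates.
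This completes the proof of Theorem~\ref{thm:new}, and with it the proof of Theorem~\ref{thm:main}.
\qed

\section{On the dependence of $\beta_0$ on $\lambda$}\label{sec:limits}

Theorem~\ref{thm:main} covers every pair $(\lambda,a)$ in the conjectured regime, but our threshold $\beta_0$ is not uniform in $\lambda$.
The orders $R$ and $N$ of the two expansions grow with $\lambda/a$, since their errors must be negligible on the scale $\ell_0$.
It remains open whether one threshold for $\beta a$ works for all large $\lambda$.
That question concerns arbitrarily small vacancy densities at a fixed temperature.
Horizontal droplets of every size would then appear within one correlation length, so they could no longer be discarded as in Section~\ref{sec:orient}.

Two further limitations should be noted.
As in~\cite{He1}, the classification concerns periodic Gibbs measures only.
Also, our covariance bound applies across strips and uses the same length in both directions.
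For $\lambda<3a$, the bound of~\cite{He1} is stronger: it allows arbitrary supports and has a horizontal correlation length of order one.
We have not determined the true correlation lengths for $\lambda\ge3a$.

\end{document}
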